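\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem*{defn}{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}\newcommand{\Hh}{\mathcal H}
\newcommand{\J}{\mathcal J}\newcommand{\Pp}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Flows preserving positivity in families]{Flows preserving positivity in families and a characterization of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal L$ be a relatively ample line bundle over a holomorphic fibration $\X\to S$. We determine all fiber-wise differential operators $F$, of any order, for which the flow $\partial\phi/\partial t=F(\phi)$ of metrics on $\mathcal L$ preserves positivity of the curvature on the total space. They are the elliptic operators of order at most two which are plurisubharmonic on a certain complex manifold of symplectic frames. The proof rests on an evolution equation which contains those of Berman and Schumacher as special cases. It follows that the K\"ahler-Ricci flow is, up to normalization, the only flow on the canonical bundle which is biholomorphically invariant, compatible with products and preserves positivity in families. We also classify the Hessian flows that preserve positivity and obtain a semi-classical converse to Berndtsson's theorem.
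\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\pi:\X\to S$ be a proper holomorphic submersion whose fibers have dimension $n$ and ample (anti-) canonical bundle. A metric $e^{-\phi}$ on $\pm K_{\X/S}$ with positive curvature along the fibers can be deformed by running the K\"ahler-Ricci flow on each fiber separately:
\begin{equation}\label{krf}
\frac{\partial\phi_t}{\partial t}=u(\phi_t),\qquad u(\phi):=\log\frac{MA(\phi)}{e^{\pm\phi}},\qquad MA(\phi):=\frac{(d_Xd_X^c\phi)^n}{n!}.
\end{equation}
No derivative in the direction of the base occurs in this equation. Nevertheless, Berman \cite{Be} showed that if $dd^c\phi_0\ge0$ on all of $\X$, then $dd^c\phi_t\geq0$ for all $t$. His proof uses the equation
\begin{equation}\label{bs}
\Big(\frac{\partial}{\partial t}-\Delta\pm1\Big)c(\phi_t)=|A_{\phi_t}|^2,
\end{equation}
where $c(\phi)$ is the horizontal part of the curvature and $A_\phi$ represents the Kodaira-Spencer class. The stationary case is due to Schumacher \cite{Sc}. Its twisted version \cite{Pa}, extended to big classes, is the main analytic step in the recent proof of the invariance of plurigenera for K\"ahler families \cite{LPWZ}.

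The main theme of \cite{Be} is whether ``positivity in families'' survives a fiber-wise flow. It is studied there for K\"ahler-Ricci flows, by a direct calculation and, independently, by quantization and Berndtsson's theorem \cite{Bo}. Both arguments use the particular form of the equation. They do not say which property of the flow is responsible for the result, nor what happens for the other flows of K\"ahler geometry.

\subsection{Outline of the setting and the main results}

We answer this question for every flow of the form
\begin{equation}\label{flow}
\frac{\partial\phi_t}{\partial t}=F(\phi_t),
\end{equation}
where $F$ is a non-linear differential operator of finite order along the fibers.

\subsubsection*{The general setting}
The fiber-wise $2$-jets of positively curved weights form a real manifold $\J$. Adding to a jet a real symplectic frame of the tangent space and a unit vector in the line bundle gives a manifold $\hat\J$ with a natural \emph{complex} structure. An operator of order at most two pulls back to a function $\hat F$ on $\hat\J$. We prove (Theorem \ref{evol}) that along the flow
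\begin{equation}\label{main}
\Big(\frac{\partial}{\partial t}-D_{\phi_t}\Big)c(\phi_t)=\hat F_{\hat v\bar{\hat v}} .
\end{equation}
Here $D_\phi$ is the linearization of $F$, and the right hand side is the Levi form of $\hat F$ on a canonical lift $\hat v$ of the horizontal direction. This leads to the main result (Theorem \ref{crit}):

\smallskip
\emph{An operator $F$ preserves positivity in families if and only if it has order at most two, is (degenerate) elliptic, and $\hat F$ is plurisubharmonic.}
\smallskip

For the K\"ahler-Ricci flow, $\hat F$ is the K\"ahler potential of the Siegel disc plus a pluriharmonic function. This accounts for the term $|A_\phi|^2$ in \eqref{bs}.

\subsubsection*{Hessian flows and the Calabi-Yau setting}
Suppose that $F=f(\lambda)$, where $\lambda$ denotes the eigenvalues of the curvature relative to a fixed metric. The criterion then says that $f$ is non-decreasing and convex in $\log\lambda$, and that the fixed metric satisfies an explicit curvature inequality (Theorem \ref{hess}). The $\log\sigma_k$-flows preserve positivity over semi-positively curved backgrounds. The $J$-flow, the line bundle mean curvature flow, the flow of Cao-Keller and the Calabi flow never do. Over a Ricci flat metric which is not flat, the only Hessian flows that do are functions of the Monge-Amp\`ere operator.

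\subsubsection*{The (anti-) canonical setting}
A biholomorphically invariant operator on $\pm K_X$ preserves positivity precisely when it equals $f(u)$ with $f$ convex and non-decreasing (Theorem \ref{nat}). If it is also compatible with products, then it defines the K\"ahler-Ricci flow, up to normalization (Corollary \ref{prod}).

\subsubsection*{Quantization}
If the Bergman iteration defined by a $\phi$-dependent volume form preserves positivity at arbitrarily high levels, then its limiting operator satisfies the criterion (Theorem \ref{conv}). The same argument shows that Donaldson's iteration for constant scalar curvature does not preserve positivity. In the other direction, each flow $f(u)$ on $K_X$ is a limit of Bergman iterations which preserve positivity exactly (Theorem \ref{quant}).

\smallskip
The results concern smooth solutions of local equations, and the proofs are elementary once $\hat\J$ has been introduced. They do not cover the singular solutions of \cite{LPWZ}. Nor do they settle the harder questions on the curvature of higher dimensional moduli spaces which motivate the subject, such as the weak positivity problem in \cite{VZ}.

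\subsection{Relations to previous results}

The corresponding real problem is the preservation of convexity. There the relevant structure condition is convexity in the inverse of the Hessian; see Alvarez-Lasry-Lions \cite{ALL}, Andrews \cite{An}, Lions-Musiela \cite{LM} and Bian-Guan \cite{BG}. A complex constant rank theorem under a sufficient structure condition was proved by Li \cite{Li}. The principle that an order preserving local flow must have order at most two is familiar from \cite{AGLM}.

The complex structure on $\hat\J$, and Lemma \ref{model} below, are the quadratic case of the description by Semmes \cite{Se} and Donaldson \cite{D3} of the homogeneous Monge-Amp\`ere equation in terms of holomorphic discs. That $\log MA$ is subharmonic along such discs goes back to Bedford-Burns \cite{BB}. The convergence argument in Theorem \ref{quant} is taken from \cite{Be}. Existence and convergence for flows given by an arbitrary increasing function of the Monge-Amp\`ere determinant were studied by Picard-Zhang \cite{PZ}.

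\subsection{Organization of the paper}

The evolution equation, the criterion and the converse to Berndtsson's theorem are proved in section \ref{gen}. Section \ref{cy} treats flows defined by a background metric and section \ref{can} the biholomorphically invariant flows.

\section{The general setting}\label{gen}

Let $\pi:\X\to S$ be a proper holomorphic submersion of relative dimension $n\geq1$ and $\mathcal L\to\X$ a relatively ample line bundle. Positivity can be tested over discs in the base, so we take $S$ to be a domain in $\C$, with coordinate $s$.

\subsection{Weights and operators}

A metric on $\mathcal L$ is written locally as $e^{-\phi}$ and $\phi$ is called a \emph{weight}. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Denote by $\Hh$ the space of smooth weights with positive curvature along the fibers, defined over $S$ or over a smaller disc. A weight in $\Hh$ is \emph{semi-positive} if $dd^c\phi\ge0$ on the total space.

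We use local coordinates $(x_1,\dots,x_n,s)$ and indicate derivatives by subscripts. For a $(1,0)$-vector $v$, the complex Hessian of a function $w$ in the direction $v$ is written $w_{v\bar v}$. The \emph{horizontal vector} of $\phi\in\Hh$ is the unique $v$ with $ds(v)=1$ which is orthogonal to the fiber with respect to $dd^c\phi$. Set
\begin{equation}\label{c}
c(\phi):=\phi_{v\bar v}=\phi_{s\bar s}-|b|^2_g,\qquad b_i:=\phi_{i\bar s},\quad g:=(\phi_{i\bar j}),
\end{equation}
where the norm of the covector $b$ is taken in the metric dual to $g$. This is a global function on $\X$, and $\phi$ is semi-positive if and only if $c(\phi)\ge0$.

A linear change $x\mapsto x+sV$ achieves $v=\partial/\partial s$, that is $b=0$, at any given point. It then follows from \eqref{c} that
\begin{equation}\label{dc}
\frac{d}{dt}\Big|_{t=0}c(\phi+tw)=w_{v\bar v}
\end{equation}
for every smooth function $w$.

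By an \emph{operator} we mean a smooth real function $F$ of a point $p\in\X$ and a fiber-wise jet of a weight at $p$. The order of the jet is finite and fixed, and $F$ is defined on all jets with $g>0$. Its linearization at $\phi$ is denoted by $D_\phi$. An operator of order at most two is \emph{elliptic} if, at every jet, $D_\phi w(p)\ge0$ whenever $w(p)=0$ and $w\ge0$ on the fiber near $p$. Degenerate operators are thus allowed.

To avoid assuming that \eqref{flow} can be solved, we use an infinitesimal definition. Corollary \ref{pres} shows that it has the intended meaning.

\begin{defn}
The operator $F$ \emph{preserves positivity} if $F(\phi)_{v\bar v}(p)\ge0$ for every semi-positive $\phi\in\Hh$ and every point $p$ at which $c(\phi)(p)=0$.
\end{defn}

\subsection{The complex manifold of symplectic frames}

In local coordinates a point of the space $\J$ of fiber-wise $2$-jets is a tuple $(x,s,r,\xi,h,g)$, where
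\[
r=\phi,\qquad\xi=(\phi_i),\qquad h=(\phi_{ij}),\qquad g=(\phi_{i\bar j})>0 .
\]
The corresponding Taylor polynomial in the increment $y\in\C^n$ is
\begin{equation}\label{q}
r+2\re(\xi\cdot y)+q(y),\qquad q(y):=\re\big(y\cdot(hy+g\bar y)\big),
\end{equation}
where the dot is the complex bilinear product. Note that $\partial q/\partial y=hy+g\bar y$.

Consider real linear maps $M=(e,e'):\C^n\to\C^n\times\C^n$, written as
\[
e(w)=Pw+Q\bar w,\qquad e'(w)=Uw+V\bar w,
\]
such that
\begin{equation}\label{symp}
\sum de_i\wedge de_i'=\sum dw_i\wedge d\bar w_i .
\end{equation}
This says that the block matrix $\left(\begin{smallmatrix}P&Q\\U&V\end{smallmatrix}\right)$ belongs to $Sp(2n,\C)$.

If $e$ is invertible, define matrices $h$ and $g$ by $e'\circ e^{-1}(y)=hy+g\bar y$. By \eqref{symp} the form $\sum h_{ij}dy_i\wedge dy_j+\sum g_{ij}dy_i\wedge d\bar y_j$ is purely imaginary. As it has no $(0,2)$-part, $h$ is symmetric and $g$ is Hermitian. Let $\Pp\subset Sp(2n,\C)$ be the open set where $e$ is invertible and $g>0$.

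\begin{lem}\label{frames}
The map $M\mapsto(h,g)$ is a submersion from $\Pp$ onto the space of pairs with $h$ symmetric and $g>0$. Its fibers are totally real and of half the real dimension of $\Pp$.
\end{lem}

\begin{proof}
The fiber over $(h,g)$ consists of the maps $(e,he+g\bar e)$ such that $e$ pulls back $\sum g_{ij}dy_i\wedge d\bar y_j$ to $\sum dw_i\wedge d\bar w_i$. If $g=\theta\theta^*$, then $e(w)=(\theta^T)^{-1}w$ is such a map, and the choice $\theta=g^{1/2}$ gives a smooth section. The fibers are the orbits of the real symplectic group of the $w$-space, acting by composition. Hence the map is a submersion. That group is a real form of $Sp(2n,\C)$ acting by right multiplication, which proves the last statement.
\end{proof}

Define $\hat\J$ to be the complex manifold with local holomorphic coordinates
\[
(x,s,a,\xi,M),\qquad a\in\C/2\pi i\mathbb Z,\quad\xi\in\C^n,\quad M\in\Pp .
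\]
It projects to $\J$ by $r=2\re a$ and $M\mapsto(h,g)$.

The transition maps are holomorphic. A change of trivialization $\phi\mapsto\phi+2\re\eta$ replaces $(a,\xi,e,e')$ by
\[
(a+\eta,\ \xi+\eta_x,\ e,\ e'+\eta_{xx}e).
\]
A substitution $x=\kappa(\tilde x,s)$, with fiber-wise derivatives $\kappa'$ and $\kappa''$, replaces $(\xi,e,e')$ by
\[
\big(\kappa'^T\xi,\ \kappa'^{-1}e,\ \kappa'^Te'+(\xi\cdot\kappa'')\kappa'^{-1}e\big).
\]
An operator $F$ of order at most two is a function on $\J$, and we denote its pull-back to $\hat\J$ by $\hat F$.

Holomorphic curves in $\hat\J$ give local solutions of the homogeneous Monge-Amp\`ere equation:

\begin{lem}\label{model}
Let $\gamma(s)=(\sigma(s),s,a(s),\xi(s),M_s)$ be a holomorphic curve in $\hat\J$, and let $q_s$ be the quadratic form \eqref{q} determined by $M_s$. Put
\[
\psi_\gamma(x,s):=2\re\big(a(s)+\xi(s)\cdot y\big)+q_s(y),\qquad y=x-\sigma(s).
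\]
Then $c(\psi_\gamma)\equiv0$, so that $\psi_\gamma$ is plurisubharmonic. The curve $x=\sigma(s)$ is horizontal, and the fiber-wise $2$-jet of $\psi_\gamma$ along it is the projection of $\gamma$.
\end{lem}

\begin{proof}
Write $M_s=(e_s,e_s')$ and fix $w\in\C^n$. Along the holomorphic curve $x=\sigma(s)+e_s(w)$ we have
\[
\frac{\partial\psi_\gamma}{\partial x}=\xi(s)+e_s'(w),\qquad
\psi_\gamma=\re\big(2a(s)+2\xi(s)\cdot e_s(w)+e_s(w)\cdot e_s'(w)\big).
\]
The first expression is holomorphic in $s$, which means that the curve is horizontal. The second is harmonic, so $c(\psi_\gamma)=0$ on the curve. Since $e_s$ is invertible, every point lies on such a curve. The statement on jets holds by construction.
\end{proof}

\subsection{The evolution equation}

Fix $\phi\in\Hh$, a point $p\in\X$ and a point $z\in\hat\J$ over the jet of $\phi$ at $p$. Choose coordinates such that $p=(0,0)$ and $v=\partial/\partial s$ at $p$. Let $j_\phi(s)\in\J$ be the jet of $\phi$ at $(0,s)$.

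We claim that the differential of $j_\phi$ at $0$ has a unique \emph{complex} linear lift $\C\to T_z\hat\J$. The component $\xi$ is already complex linear, because $\xi_{\bar s}=b=0$ at $p$. For the components $a$ and $M$ we use Lemma \ref{frames} and the following fact. If $W_0$ is a real form of a complex vector space $W$, then $\zeta\mapsto([\zeta],[i\zeta])$ is an injection $W\to(W/W_0)^2$, and hence a bijection. Thus every real linear map $\C\to W/W_0$ has a unique complex linear lift.

Denote by $\hat v$ the image of $\partial/\partial s$ under this lift.

\begin{thm}\label{evol}
If $F$ has order at most two, then
\begin{equation}\label{id}
F(\phi)_{v\bar v}=D_\phi\,c(\phi)+\hat F_{\hat v\bar{\hat v}}
\end{equation}
for all $\phi\in\Hh$. In particular, \eqref{main} holds along any smooth solution of \eqref{flow} in $\Hh$.
\end{thm}

\begin{proof}
Let $\gamma$ be a holomorphic curve through $z$, parametrized by $s$, with tangent $\hat v$ and with $\sigma\equiv0$. Set $\psi=\psi_\gamma$. The curves $j_\phi$ and $j_\psi$ agree to first order at $s=0$.

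On the fiber $s=0$ the covector $b$ in \eqref{c} vanishes at $x=0$, both for $\phi$ and for $\psi$. Its first derivatives at that point are $h_{\bar s}$ and $g_{\bar s}$, which are the same for the two weights. The two functions $|b|^2_g$ therefore differ by $O(|x|^3)$. Since $c(\psi)=0$, formula \eqref{c} gives
\[
(\phi-\psi)_{s\bar s}(x,0)=c(\phi)(x,0)+O(|x|^3).
\]
In other words, $\partial_s\partial_{\bar s}(j_\phi-j_\psi)$ at $s=0$ is the fiber-wise $2$-jet of $c(\phi)$ at $p$.

Now apply the chain rule to $F\circ j_\phi$ and $F\circ j_\psi$. The terms with second derivatives of $F$ involve only first derivatives of the two curves, so they coincide. Hence, at $s=0$,
\[
\partial_s\partial_{\bar s}(F\circ j_\phi)-\partial_s\partial_{\bar s}(F\circ j_\psi)=D_\phi\,c(\phi)(p).
\]
The first term is $F(\phi)_{v\bar v}(p)$. The second is $\hat F_{\hat v\bar{\hat v}}$, because $F\circ j_\psi=\hat F\circ\gamma$ and $\gamma$ is holomorphic. This proves \eqref{id}, and \eqref{main} follows from \eqref{dc}.
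\end{proof}

\subsection{Conservation of positivity}

The necessity of the criterion will be tested on local weights. The next lemma justifies this.

\begin{lem}\label{ext}
Let $\psi$ be a smooth plurisubharmonic local weight near $p\in\X$ which is strictly plurisubharmonic along the fibers. Then some semi-positive $\phi\in\Hh$, defined over a disc around $\pi(p)$, agrees with $\psi$ near $p$.
\end{lem}

\begin{proof}
Take coordinates centered at $p$. Over a small closed disc there is a weight $\phi_0$ with $dd^c\phi_0>0$: add a large multiple of $|s|^2$ to any element of $\Hh$. Let $\tau(x)$ be a cut-off function equal to one near $0$. For small $\epsilon>0$ the weight $\phi_1=\phi_0+\epsilon\tau\log|x|^2$ is smooth and strictly positively curved away from $\{x=0\}$, where it tends to $-\infty$.

After shrinking the disc, $\psi$ is defined for $|x|\le\delta$. Choose $C$ such that $\phi_1+C>\psi+2$ for $\delta/2\le|x|\le\delta$. Let $\phi$ be a regularized maximum of $\psi$ and $\phi_1+C$ on $\{|x|\le\delta\}$, and $\phi=\phi_1+C$ elsewhere. The curvature of a regularized maximum dominates a convex combination of the two curvatures, so $\phi$ has the required properties.
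\end{proof}

\begin{thm}\label{crit}
An operator $F$ preserves positivity if and only if
\begin{itemize}
\item[(a)] $F$ has order at most two and is elliptic, and
\item[(b)] $\hat F$ is plurisubharmonic on $\hat\J$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (a) and (b). If $c(\phi)\ge0$ and $c(\phi)(p)=0$, then both terms on the right of \eqref{id} are non-negative at $p$. Thus $F$ preserves positivity.

Conversely, assume that $F$ preserves positivity. By Lemma \ref{ext} the defining inequality also holds for local weights.

\emph{Step 1: proof of (a).} Take any jet at $p=(0,0)$ and represent it by a strictly plurisubharmonic function $\psi_0(x)$. Let $w(x)$ be a real polynomial with $w(0)=0$ and $w\ge|x|^2/2$ near $0$. Put $\psi=\psi_0+|s|^2w$. Then
\[
c(\psi)=w-|s|^2|\partial w|_g^2 .
\]
Since $|\partial w|=O(|x|)$, this is non-negative near $p$. It vanishes at $p$, where $v=\partial/\partial s$. Therefore
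\begin{equation}\label{test}
0\le F(\psi)_{v\bar v}(p)=C_0+D_{\psi_0}w(p),
\end{equation}
where $C_0=F(\psi_0)_{s\bar s}(p)$ does not depend on $w$.

Apply this to $w=|x|^2+Nw_0$. If $w_0$ is homogeneous of degree at least three, every $N\in\R$ is allowed, and \eqref{test} forces $D_{\psi_0}w_0(p)=0$. As the jet was arbitrary, $F$ is constant on each affine space of jets with a given $2$-jet. So $F$ has order at most two. If $w_0$ is a non-negative real quadratic form, every $N\ge0$ is allowed, and \eqref{test} forces $D_{\psi_0}w_0(p)\ge0$. So $F$ is elliptic.

\emph{Step 2: proof of (b).} Let $\gamma$ be as in Lemma \ref{model}. The defining inequality for $\psi_\gamma$, along the horizontal curve $x=\sigma(s)$, says that $\hat F\circ\gamma$ is subharmonic. Hence the Levi form of $\hat F$ is non-negative on all vectors with $ds\ne0$. These vectors are dense.
\end{proof}

\begin{cor}\label{pres}
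Suppose that $F$ satisfies (a) and (b).
\begin{itemize}
\item If $\phi_t\in\Hh$ is a smooth solution of \eqref{flow} for $0\le t\le T$ and $\phi_0$ has (semi-) positive curvature on $\X$, then so does $\phi_t$.
\item If $\phi\in\Hh$ satisfies $F(\phi)=0$ and $D_\phi1<0$, then $\phi$ is semi-positive.
\end{itemize}
If (a) or (b) fails, there is a semi-positive $\phi_0\in\Hh$ such that no smooth solution starting at $\phi_0$ is semi-positive for small $t>0$.
\end{cor}

\begin{proof}
Work on one fiber. By \eqref{main}, $(\partial_t-D_{\phi_t})c(\phi_t)\ge0$. Put $m=\min c(\phi_0)\ge0$ and $C=\sup|D_{\phi_t}1|$. Then $(\partial_t-D_{\phi_t})(me^{-Ct})\le0$, and the weak maximum principle gives $c(\phi_t)\ge me^{-Ct}$.

In the stationary case \eqref{id} gives $D_\phi c\le0$. At a negative minimum of $c$ we would have $D_\phi c\ge c\,D_\phi1>0$, which is a contradiction.

The last statement follows from Theorem \ref{crit} and \eqref{dc}.
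\end{proof}

\subsection{Operators involving only the complex Hessian}

Most geometric operators do not depend on $h$. For these it is enough to use complex frames. Define
\[
\tilde F(x,s,a,\xi,\theta):=F(x,s,2\re a,\xi,\theta\theta^*),\qquad\theta\in GL(n,\C).
\]
The columns of $\theta$ are the coefficients of a coframe of the fiber which is unitary for $g=\theta\theta^*$.

\begin{prop}\label{cof}
An operator $F(x,s,r,\xi,g)$ preserves positivity if and only if it is non-decreasing in $g$ and $\tilde F$ is plurisubharmonic.
\end{prop}

\begin{proof}
For such an operator, ellipticity means monotonicity in $g$. The function $\tilde F$ is the restriction of $\hat F$ to the frames $M(w)=((\theta^T)^{-1}w,\theta\bar w)$, which depend holomorphically on $\theta$. So both conditions are necessary.

For the converse, the symplectic relations give $PQ^T=QP^T$ and $PV^T-QU^T=I$. Substituting $U=hP+g\bar Q$ and $V=hQ+g\bar P$ yields $(PP^*-QQ^*)g^T=I$. Hence $P$ is invertible, $Z:=P^{-1}Q$ is symmetric, $Z^*Z<I$, and
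\begin{equation}\label{siegel}
g=\theta(I-Z^*Z)^{-1}\theta^*,\qquad\theta:=(P^T)^{-1}.
\end{equation}
Both $\theta$ and $Z$ are holomorphic on $\Pp$.

The real symplectic group acts holomorphically and preserves $\hat F$, and each of its orbits meets $\{Z=0\}$. It is thus enough to compute the Levi form where $Z=0$. By \eqref{siegel}, its value on a vector with $Z$-component $\dot Z$ is the Levi form of $\tilde F$ plus the derivative of $F$ with respect to $g$ in the direction $\theta\dot Z^*\dot Z\theta^*\ge0$. Both terms are non-negative.
\end{proof}

\begin{rem}
For the operator $u$ in \eqref{krf}, formula \eqref{siegel} gives, up to a constant,
\[
\hat u=-\log\det(I-Z^*Z)+\log|\det\theta|^2\mp2\re a .
\]
At a frame with $P=I$ and $Q=0$ the Levi form is $|\dot Q|^2$. In the proof of Theorem \ref{evol} the horizontal vector fields of $\phi$ and $\psi_\gamma$ agree to first order along the fiber at $p$. The latter is $\partial_s+(\dot Px+\dot Q\bar x)\cdot\partial_x$. Hence $\dot Q=\bar\partial_Xv=A_\phi$, and \eqref{main} becomes \eqref{bs}.
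\end{rem}

\subsection{Quantization: a converse to Berndtsson's theorem}\label{bergman}

Let $\mu(\phi)$ be a fiber-wise volume form which depends smoothly on the point and on a finite fiber-wise jet of $\phi$. On each fiber, take a basis $(f_i)$ of the holomorphic sections of $k\mathcal L$ which is orthonormal for $\int|f|^2e^{-k\phi}\mu(\phi)$. Put
\[
\rho_k(\phi):=k^{-n}\sum_i|f_i|^2e^{-k\phi},\qquad B_k\phi:=\phi+\frac1k\log\rho_k(\phi).
\]
Up to an additive constant, $B_k$ is one step of the Bergman iteration of \cite{Be}.

We use the Bergman kernel expansion on a fixed polarized manifold \cite[Theorems 4.1.1 and 4.1.2]{MM}. It gives
\begin{equation}\label{tyz}
\log\rho_k(\phi)=\log\frac{MA(\phi)}{\mu(\phi)}+O(k^{-1}).
\end{equation}
When $\mu=MA$ it gives $\log\rho_k(\phi)=c_0\operatorname{Scal}(\phi)/k+O(k^{-2})$, where $\operatorname{Scal}$ is the scalar curvature and $c_0>0$. These expansions hold locally uniformly in smooth parameters, together with all derivatives in the point and in the parameters.

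\begin{thm}\label{conv}
Let $\X=X\times S$ and let $\mathcal L$ be the pull-back of an ample line bundle on $X$.
\begin{itemize}
\item If $B_k$ preserves semi-positivity for infinitely many $k$, then the operator $\log(MA/\mu)$ satisfies (a) and (b).
\item If $\mu=MA$, as in Donaldson's iteration \cite{D2}, then there is a semi-positive $\phi\in\Hh$ such that $B_k\phi$ is not semi-positive for any large $k$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\phi$ be semi-positive with $c(\phi)(p)=0$. Then $k(B_k\phi)_{v\bar v}=(\log\rho_k)_{v\bar v}$ at $p$. In the first case this is non-negative for infinitely many $k$. By \eqref{tyz} the operator $\log(MA/\mu)$ preserves positivity, and Theorem \ref{crit} applies.

The scalar curvature has order four. By Theorem \ref{crit} we can therefore choose $\phi$ and $p$ as above with $\operatorname{Scal}(\phi)_{v\bar v}(p)<0$. When $\mu=MA$ this gives $(B_k\phi)_{v\bar v}(p)<0$ for large $k$.
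\end{proof}

\section{Hessian flows and the Calabi-Yau setting}\label{cy}

\subsection{Flows defined by a background metric}

Fix a Hermitian metric $\chi$ on the relative tangent bundle $T_{\X/S}$. Let $R$ be its Chern curvature, with the sign which is positive for the Fubini-Study metric. Let $f$ be a smooth symmetric function on $(0,\infty)^n$, with partial derivatives $f_i$. Consider
\[
F(\phi)=f(\lambda_1,\dots,\lambda_n),
\]
where the $\lambda_i$ are the eigenvalues of $g$ relative to $\chi$.

\begin{thm}\label{hess}
The operator $f(\lambda)$ preserves positivity if and only if
\begin{itemize}
\item[(i)] $f_i\ge0$ for all $i$,
\item[(ii)] the function $t\mapsto f(e^{t_1},\dots,e^{t_n})$ is convex on $\R^n$, and
\item[(iii)] $\sum_i\lambda_if_i(\lambda)\,R(\zeta,\bar\zeta,e_i,\bar e_i)\ge0$ for all $\lambda$, all $\zeta\in T^{1,0}\X$ and all $\chi$-unitary frames $(e_i)$ of $T_{\X/S}$.
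\end{itemize}
\end{thm}

\begin{proof}
We apply Proposition \ref{cof}. Monotonicity in $g$ is equivalent to (i).

Near a given point choose coordinates $\zeta$ on $\X$ and a holomorphic frame of $T_{\X/S}$ in which $\chi=I-R(\zeta,\bar\zeta)+O(|\zeta|^3)$. A holomorphic change of frame acts holomorphically on $\theta$. The $\lambda_i$ are then the eigenvalues of
\[
g+\tfrac12\big(R(\zeta,\bar\zeta)g+gR(\zeta,\bar\zeta)\big)+O(|\zeta|^3),\qquad g=\theta\theta^*.
\]
At $\zeta=0$ the Levi form of $\tilde F$ is therefore a direct sum of two forms. One is the form in (iii), with $(e_i)$ a frame of eigenvectors of $g$. The other is the Levi form of $\Phi(\theta):=f(\lambda(\theta\theta^*))$.

It remains to see that $\Phi$ is plurisubharmonic if and only if (ii) holds. This is well known (compare \cite{AL}), and we recall the argument. Restricting $\Phi$ to diagonal matrices shows that (ii) is necessary.

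For the converse, let $t_1\ge\dots\ge t_n$ be the logarithms of the eigenvalues of $\theta\theta^*$. In terms of operator norms, $t_1+\dots+t_j=\log\|\Lambda^j\theta\|^2$. This is plurisubharmonic, and pluriharmonic for $j=n$. Summation by parts shows that $\sum\alpha_it_i$ is plurisubharmonic whenever $\alpha_1\ge\dots\ge\alpha_n$. A symmetric convex function is the supremum of its affine minorants. At a decreasing vector $t$, those with decreasing coefficients suffice, by the rearrangement inequality. Thus $\Phi$ is a continuous supremum of plurisubharmonic functions.
\end{proof}

\begin{cor}
If $\chi$ is Griffiths semi-positive, then $\log\sigma_k(\lambda)$ preserves positivity for each elementary symmetric function $\sigma_k$. The following operators do not preserve positivity on any fibration, even a trivial one:
\begin{itemize}
\item $C-\sum\lambda_i^{-1}$, which defines the $J$-flow \cite{D1};
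\item $\sum\arctan\lambda_i-C$, which defines the line bundle mean curvature flow \cite{JY};
\item $1-\mu/MA(\phi)$ with $\mu$ fixed, which defines the flow of Cao-Keller \cite{CK};
\item $\operatorname{Scal}(\phi)-C$, which defines the Calabi flow.
\end{itemize}
\end{cor}

\begin{proof}
The logarithm of a sum of exponentials of linear functions is convex, which gives the first statement. The first three operators in the list violate (ii), since neither $-e^{-t}$ nor $\arctan e^t$ is convex. For the third, choose $\chi$ with volume form $\mu$. The last operator has order four.
\end{proof}

The operator of the $J$-flow is affine in the inverse of the Hessian, so it satisfies the real structure condition of \cite{ALL}. That condition is therefore not sufficient in the complex case.

\subsection{The Calabi-Yau setting}

Assume that the fibers have trivial canonical bundle. Let $\mu=|\Omega|^2/\int_{\X_s}|\Omega|^2$, where $\Omega$ is a relative holomorphic volume form defined locally over $S$. The Weil-Petersson form is $\omega_{WP}=-dd^c\log\int_{\X_s}|\Omega|^2\geq0$.

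\begin{cor}
\begin{itemize}
\item Let $\X=X\times S$ and let $\chi$ be a Ricci flat K\"ahler metric on $X$ which is not flat. Then $f(\lambda)$ preserves positivity if and only if it equals $f_0(\log(MA/\mu))$ with $f_0$ convex and non-decreasing.
\item If $\omega_{WP}\not\equiv0$, then $f_0(\log(MA/\mu))$ preserves positivity only when $f_0$ is constant.
\end{itemize}
\end{cor}

\begin{proof}
In the first case the volume form of $\chi$ is a constant multiple of $\mu$, so sufficiency follows from Theorem \ref{hess}. For necessity, choose $\zeta$ such that the Hermitian form $R(\zeta,\bar\zeta)$ is non-zero. Its eigenvalues $r_i$ have sum zero. By (iii), $\sum_i\lambda_if_i\,r_{\tau(i)}\ge0$ for every permutation $\tau$. The average over $\tau$ is zero, so each of these sums is zero. Interchanging two distinct eigenvalues shows that $\lambda_if_i=\lambda_jf_j$ for all $i$ and $j$. Hence $f$ is a function of $\sum\log\lambda_i$. By (i) and (ii), this function is non-decreasing and convex.

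In the second case $\tilde F=f_0(w)$, where, up to a constant,
\[
w=\log|\det\theta|^2-\log|\Omega/dx|^2+\log\int_{\X_s}|\Omega|^2 .
\]
Thus $dd^cw=-\omega_{WP}$. Suppose that $f_0$ is non-decreasing and non-constant. By scaling $\theta$ we find a point where $f_0'(w)>0$ and $\omega_{WP}>0$. By adjusting the $\theta$-component we find a vector there with $ds\ne0$ and $\partial w=0$. The Levi form of $\tilde F$ is negative on this vector.
\end{proof}

\section{The (anti-) canonical setting}\label{can}

\subsection{A characterization of the K\"ahler-Ricci flow}

Let now $\mathcal L=\pm K_{\X/S}$, so that $e^{\pm\phi}$ is a volume form on the fibers. A local biholomorphism $\kappa$ acts on weights by $\kappa^*\phi=\phi\circ\kappa\pm\log|\det\kappa'|^2$. Consider an operator defined on the positively curved local weights on $\pm K_X$, for all complex manifolds $X$ of dimension $n$. We call it \emph{natural} if $F(\kappa^*\phi)=F(\phi)\circ\kappa$ for all $\kappa$. Examples are $u$ and all scalars built from $u$, the curvature tensor and their covariant derivatives.

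\begin{thm}\label{nat}
For a natural operator $F$ the following are equivalent:
\begin{itemize}
\item $F$ preserves positivity on one fibration with $\pm K_{\X/S}$ relatively ample;
\item $F$ preserves positivity on all such fibrations;
\item $F=f(u)$ for a smooth convex non-decreasing function $f$ on $\R$.
\end{itemize}
\end{thm}

\begin{proof}
The function $\tilde u=\log|\det\theta|^2\mp2\re a+\mathrm{const}$ is pluriharmonic, has nowhere vanishing differential and takes all real values. By Proposition \ref{cof}, $f(u)$ preserves positivity on a given fibration if and only if $f$ is convex and non-decreasing.

It remains to show that the first condition forces $F$ to be a function of $u$. By Theorem \ref{crit} and naturality, $F$ is a function of $(r,\xi,h,g)$, and it is the same function in every chart. A linear change of coordinates achieves $g=I$.

For a holomorphic function $\eta$ with $\eta(0)=0$, the map
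\[
\kappa(x)=\Big(\int_0^{x_1}e^{\eta(z,x_2,\dots,x_n)}\,dz,\ x_2,\dots,x_n\Big)
\]
is tangent to the identity and has $\det\kappa'=e^\eta$. Taking $\eta$ linear, we can make $\xi=0$ without changing $r$ or $g$. Taking $\eta$ quadratic, so that $\kappa(x)=x+O(|x|^3)$, we can then make $h=0$ as well.

Every jet is thus equivalent to a jet $(r,0,0,I)$, and $r$ is determined by the value of the natural operator $u$. Hence $F=f(u)$ with $f$ smooth.
\end{proof}

\begin{cor}\label{prod}
Suppose that in each dimension $n$ we are given a natural operator $F_n$ which preserves positivity. Assume that on products
\[
F_{n+m}\big(\phi(x)+\psi(y)\big)=F_n(\phi)(x)+F_m(\psi)(y).
\]
Then $F_n=\alpha u+n\beta$ for constants $\alpha\ge0$ and $\beta$. Hence the curvature forms are either stationary or evolve by the K\"ahler-Ricci flow, after rescaling time.
\end{cor}

\begin{proof}
By Theorem \ref{nat}, $F_n=f_n(u)$. Since $u$ is additive on products, $f_{n+m}(a+b)=f_n(a)+f_m(b)$ for all real $a$ and $b$. Differentiating gives $f_n'(a)=f_m'(b)$. So all the $f_n$ are affine with the same slope $\alpha\geq0$, and $f_n(0)=nf_1(0)$.
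\end{proof}

\subsection{Families of pluricanonical forms}

There are more operators preserving positivity when the fibers carry further holomorphic data. Let $m\ge2$ and let $\sigma$ be a holomorphic section of $mK_{\X/S}$. Consider the fiber-wise equation
\begin{equation}\label{wang}
MA(\phi)+|\sigma|^2e^{-(m-1)\phi}=e^\phi .
\end{equation}
For $n=1$ it describes harmonic diffeomorphisms of hyperbolic surfaces when $m=2$ \cite{Wo} and affine spheres when $m=3$ \cite{Lo}.

\begin{cor}
Every solution $\phi\in\Hh$ of \eqref{wang} is semi-positive on $\X$. If the fibers are curves of genus at least two, such a solution exists for every $\sigma$.
\end{cor}

\begin{proof}
The equation is $F(\phi)=0$, where
\[
\tilde F=\log\big(c_n|\det\theta|^2+|\sigma e^{-(m-1)a}|^2\big)-2\re a
\]
and $c_n>0$ is a constant. This function is plurisubharmonic, $F$ is increasing in $g$, and $D_\phi1\le-1$. Corollary \ref{pres} gives the first statement.

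For $n=1$ the equation is semi-linear, with a strictly monotone non-linearity. The K\"ahler-Einstein weight is a subsolution, and adding a large constant to it gives a supersolution. So there is a unique solution on each fiber. It is smooth in $s$ by the implicit function theorem.

To see that $\phi\in\Hh$, put $w=|\sigma|^2e^{-m\phi}$. On a fiber, $dd^c\phi=(1-w)e^\phi$, and $dd^c\log w=m(w-1)e^\phi$ away from the zeros of $\sigma$. The maximum principle gives $w\le1$. Since $\sigma$ has a zero, the strong maximum principle gives $w<1$.
\end{proof}

\subsection{Quantization of the convex flows}

Let $\mathcal L=K_{\X/S}$ and define $B_k$ as in section \ref{bergman}, with $\mu(\phi)=e^\phi$. We work over a relatively compact disc and take $k\ge2$ so large that $kK_{\X/S}$ is relatively very ample. Berndtsson's theorem \cite{Bo} says that $\pi_*(K_{\X/S}+E)$ is Nakano semi-positive when $E$ is a semi-positive line bundle and $\X$ is K\"ahler. For $E=(k-1)K_{\X/S}$ it implies that $B_k$ preserves semi-positivity \cite[section 4.3]{Be}.

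Let $f$ be smooth and convex, with $0\le f'\le1$, and set
\[
T_k\phi:=\phi+\frac1kf\big(\log\rho_k(\phi)\big).
\]
The bound $f'\le1$ is no restriction for a given solution on a compact time interval. Indeed, we can change $f$ outside the range of $u(\phi_t)$ so that $f'$ is bounded, and then rescale time.

\begin{thm}\label{quant}
The map $T_k$ preserves $\Hh$ and semi-positivity. If $\phi_t$ is a smooth solution of $\partial\phi_t/\partial t=f(u(\phi_t))$ for $0\le t\le T$, then on each fiber
\[
\sup|T_k^m\phi_0-\phi_{m/k}|\le Cm/k^2\qquad\text{for }m/k\le T,
\]
with $C$ independent of $m$ and $k$.
\end{thm}

\begin{proof}
We have $T_k\phi=G(\phi,B_k\phi)$, where $G(a,b)=a+k^{-1}f(k(b-a))$. The function $G$ is convex. Its partial derivatives $1-f'$ and $f'$ are non-negative and have sum one. Hence
\[
dd^cT_k\phi\ge(1-f')\,dd^c\phi+f'\,dd^cB_k\phi,
\]
which proves the first statement.

The extremal formula
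\[
e^{kB_k\phi(x)}=k^{-n}\sup_{0\neq\sigma\in H^0(kK_X)}\frac{|\sigma(x)|^2}{\int_X|\sigma|^2e^{-(k-1)\phi}}
\]
shows that $B_k$ does not increase distances in the sup-norm. By the properties of $G$, neither does $T_k$. By \eqref{tyz} and Taylor's formula, uniformly for $0\leq t\le T-1/k$,
\[
T_k\phi_t=\phi_t+k^{-1}f(u(\phi_t))+O(k^{-2})=\phi_{t+1/k}+O(k^{-2}).
\]
Each step therefore increases $\sup|T_k^m\phi_0-\phi_{m/k}|$ by at most $C/k^2$, and the estimate follows by induction on $m$.
\end{proof}

\end{document}
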